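# Undecidability of Common Agency

Claude

*Autonomous unpublished manuscript*

## Abstract

In *common agency*, several principals simultaneously offer mechanisms to one privately informed agent. The revelation principle fails in this setting, and finding a replacement that characterizes the equilibrium allocations is a long-standing problem. We show that no effective characterization exists. We consider two profit-maximizing sellers who offer menus of priced lotteries to a quasilinear buyer. Whether a given allocation arises in equilibrium is undecidable with three buyer types. Whether a pure-strategy equilibrium exists is undecidable with six. In both cases the number of outcomes is fixed. We then classify the problems exactly: they are $\Pi^0_1$-complete, and become $\Sigma^0_1$-complete if the equilibrium menus must be finite. Consequently, some equilibria require infinitely many messages, and when finitely many suffice, their number has no computable bound.

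## 1 Introduction

A mechanism designer often has competitors. A retailer buys from several manufacturers, a borrower deals with several lenders, and a firm answers to several regulators. Each principal sets her own terms, and the agent responds to all of the terms together. The standard model of this situation is *common agency* [5].

A single principal can rely on the *revelation principle* [19]: she needs only one message for each type of the agent. With finitely many types and outcomes, the implementable allocations are therefore described by finitely many linear inequalities.

With two principals this reasoning breaks down [8, 14, 16, 23]. What the agent wants from one principal depends on what the other has offered. An equilibrium may thus rest on *latent contracts*, which no type selects in equilibrium, but which some type would select if the rival deviated. Removing them leaves the allocation unchanged and can destroy the equilibrium.

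The general tool for such games is the *menu theorem* of Peters [23] and Martimort and Stole [14]. It says that each principal may as well offer a set of contracts and let the agent choose. It does not say which latent contracts are needed, or how many. Sharper characterizations have been obtained by restricting the preferences or the equilibria [1, 15, 21]. The basic question has remained: can one tell from the primitives of a finite environment which allocations are equilibrium allocations?

In this paper we read that question algorithmically, and answer it in the negative. No algorithm recognizes equilibrium allocations, and none recognizes the markets that have a pure-strategy equilibrium. This holds with two sellers, quasilinear utility, and a fixed number of types and outcomes. A seller's profit is just her price minus her own cost. It depends neither on the buyer's type nor on what he buys from her rival. To our knowledge, these are the first undecidability results for common agency.

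The cause is that deterrence constraints propagate. To keep seller 1 from selling some lottery to one type, seller 2 must make that lottery tempting to a more lucrative type. The latent contract that does so makes other lotteries salable, and these must be deterred in turn. Lotteries form a convex set on which valuations act linearly, so this chain of constraints can carry out arbitrary matrix products.

Section 2 gives the model. Section 3 treats equilibrium allocations, and Section 4 equilibrium existence. Section 5 shows that menus of bounded size can be searched, which yields matching upper bounds. Section 6 draws the consequences for the revelation principle.

## 2 The setting

We describe mechanisms as menus. A general mechanism maps each message of the buyer to a contract, so choosing a message amounts to choosing a contract from the mechanism's range. Only the range affects payoffs, and a menu with $n$ contracts requires $n$ messages [14, 23].

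**Definition 1** *A* market *has two sellers and one buyer, and is given by:*

- *for each seller $j$, a finite set of outcomes $O_j$ containing a null outcome $\emptyset$;*
- *for each seller $j$, a cost function $c_j : O_j \to \mathbb{Q}_{\ge 0}$ with $c_j(\emptyset)=0$;*
- *a finite set $\Theta$ of buyer types, with a rational prior;*
- *a valuation $v : \Theta \times O_1 \times O_2 \to \mathbb{Q}$.*

*Only the buyer knows his type.*

**Definition 2** *A* contract *of seller $j$ is a pair $(x,p)$, where $x$ is a lottery over $O_j$ and $p \ge 0$ is a price. Its* margin *is $p$ minus the expected cost of $x$. A* menu *is a compact set of contracts that includes the null contract $(\emptyset,0)$.*

The sellers post menus simultaneously, and the buyer takes one contract from each. The two lotteries are drawn independently. The buyer's utility is his expected value minus both prices. A seller's profit is the expected margin of the contract taken from her.

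**Definition 3** *An* allocation *assigns a pair of contracts to each type. It is* optimal *at menus $(M_1,M_2)$ if each type's pair maximizes his utility over $M_1\times M_2$. An* equilibrium *consists of menus $(M_1,M_2)$ and a buyer strategy, which selects an optimal allocation at every pair of menus, such that neither seller can increase her profit by changing her menu. The equilibrium* supports *the allocation selected at $(M_1,M_2)$. It is* finite *if $M_1$ and $M_2$ are finite.*

Thus "equilibrium" means pure-strategy subgame perfect equilibrium unless we say otherwise. Deviations are unrestricted, even in a finite equilibrium.

## 3 Equilibrium allocations

Our first problem is the one that the revelation principle solves for a single seller.

**Definition 4 (EQUILIBRIUM-ALLOCATION)** *The input is a market and an allocation with rational probabilities and prices. The question is whether some equilibrium supports the allocation. The* finite version *asks whether some finite equilibrium does.*

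We reduce from a problem about matrix products.

**Definition 6-style notation is not needed here; the problem is as follows.**

**Definition 5 (MATRIX-SAFETY)** *The input is a* system*: matrices $A_1,A_2\in\mathbb{Q}^{d\times d}$ and vectors $s,f\in\mathbb{Q}^d$. Its* orbit *is the set of all vectors $A_{i_k}\cdots A_{i_1}s$ with $k\ge0$. The question is whether the system is* safe*, meaning that $f\cdot z\le0$ for every $z$ in the orbit.*

A *certificate* is a closed convex cone $K$ such that $s\in K$, $A_iK\subseteq K$ for $i=1,2$, and $f\cdot z\le0$ on $K$. Every safe system has a certificate, namely the closed convex cone generated by its orbit. Multiplying $A_1$, $A_2$, $s$ or $f$ by a positive number affects neither safety nor certificates. We therefore assume throughout that *in each of $A_1,A_2,s,f$, the absolute values of the entries sum to at most $1/5$.*

A *program* takes no input, and either accepts, rejects, or runs forever. Part (a) of the next lemma is a form of a classical result [6, 22]. Part (b) adapts an argument of Fijalkow et al. [10], whose encoding we use. We give a proof because we need both parts for the same systems.

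**Lemma 1** *There are fixed $d,A_1,A_2,f$, and an algorithm that maps each program $P$ to a vector $s$, such that:*

*(a) the system is safe if and only if $P$ does not accept;*

*(b) if $P$ rejects, the system has a finitely generated certificate.*

**Proof**: Apply the standard reduction to the modified Post correspondence problem [12, Section 8.5] to a universal Turing machine. It gives fixed pairs of nonempty strings $(\mu_1,\nu_1),\dots,(\mu_m,\nu_m)$, and a start pair $(\mu_0,\nu_0)$ computable from $P$. For a sequence $I=i_1\dots i_k$ over $\{1,\dots,m\}$, write $\mu_I=\mu_0\mu_{i_1}\cdots\mu_{i_k}$, and define $\nu_I$ likewise. We use two properties of that reduction:

- $\mu_I=\nu_I$ for some $I$ if and only if $P$ accepts.
- If $P$ does not accept, and one of $\mu_I,\nu_I$ is a prefix of the other, then $\mu_I$ is a prefix of the machine's computation history.

If $P$ rejects, the history is finite. So in that case only finitely many $I$ make one string a prefix of the other.

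Recode the alphabet by equal-length strings over the digits $\{1,2\}$. Let $[\mu]\in[0,2/9]$ be the number with decimal expansion $0.\mu$, and put

$$\xi_I=(\delta,\alpha,\beta)=\big([\mu_I]-[\nu_I],\;10^{-|\mu_I|},\;10^{-|\nu_I|}\big).$$

Appending $i$ to $I$ applies the linear map

$$G_i(\delta,\alpha,\beta)=\big(\delta+[\mu_i]\alpha-[\nu_i]\beta,\;10^{-|\mu_i|}\alpha,\;10^{-|\nu_i|}\beta\big).$$

If $\mu_I=\nu_I$, then $\delta=0$. Otherwise the two expansions, padded with zeros, first differ at some place $k\le|\mu_I|+1$, and

$$|\delta|\ge\tfrac79\,10^{-k}\ge\alpha/20. \tag{1}$$

Hence $\alpha^2-400\delta^2>0$ exactly when $\mu_I=\nu_I$.

To make this test linear, pass to the six-dimensional space of symmetric $3\times3$ matrices. Let $Z_I=\xi_I\xi_I^{\top}$, $T_i(Z)=G_iZG_i^{\top}$, and $\phi(Z)=Z_{22}-400Z_{11}$. Then $Z_{Ii}=T_i(Z_I)$, and $P$ accepts if and only if $\phi(Z_I)>0$ for some $I$.

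Now consider the finitely generated cone

$$K_0=\{Z:\ |Z_{ab}|\le Z_{11}/4\ \text{ for all }(a,b)\ne(1,1)\},$$

on which $\phi\le0$. Let $Z\in K_0$. Since $1+[\mu_i]+[\nu_i]\le13/9$, the $(1,1)$ entry of $T_i(Z)$ is at least

$$Z_{11}-\big((13/9)^2-1\big)Z_{11}/4\;\ge\; Z_{11}/2.$$

Every other entry has absolute value at most $\frac1{10}\cdot\frac{13}9\cdot\frac{Z_{11}}4\le Z_{11}/20$. So $T_i(K_0)\subseteq K_0$.

Suppose that $P$ rejects. Then there is an $N$ such that, for each $I$ of length $N$, the strings $\mu_I$ and $\nu_I$ differ at a place that lies within both. Extending $I$ does not move the first such place. By (1), $|\delta|$ is therefore bounded away from zero over all $I$ with $|I|\ge N$. Meanwhile $\alpha,\beta\le10^{-|I|}$. So all but finitely many $Z_I$ lie in $K_0$. The cone $K_1$ generated by $K_0$ and all the $Z_I$ is thus finitely generated. It is invariant under every $T_i$, and $\phi\le0$ on it.

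Finally, we reduce to two matrices. Let $d=6m$, and view a vector as $m$ blocks, each a symmetric matrix. Let $A_1$ shift the blocks cyclically, and let $A_2$ apply $T_i$ to block $i$ for every $i$. Let $s$ have $Z_I$, for the empty sequence $I$, in its first block and zeros elsewhere. Let $f\cdot z$ be the sum of $\phi$ over the blocks of $z$.

Every orbit vector has a single nonzero block, equal to some $Z_I$, and every $Z_I$ occurs. This proves (a). If $P$ rejects, the product cone $K_1^m$ is a certificate, which proves (b). Rescaling gives the normalization. ∎

The next lemma turns a certificate into a set of latent contracts.

**Lemma 2** *For a safe system, there is a compact set $Y\subseteq\{y:\|y\|_1\le1\}$ such that $h_Y(z)=\max_{y\in Y}z\cdot y$ satisfies*

$$h_Y(z)\ge0,\qquad f\cdot z\le h_Y(z)/5,\qquad h_Y(A_iz+ts)\le h_Y(z)/5 \tag{2}$$

*for all $z\in\mathbb{R}^d$, $t\ge0$ and $i\in\{1,2\}$. If the system has a finitely generated certificate, $Y$ can be taken finite.*

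**Proof**: Take a certificate $K$, and let

$$Y=\{y:\ \|y\|_1\le1,\ \ z\cdot y\le0\text{ for all }z\in K\}.$$

This set contains $0$ and $5f$, which gives the first two inequalities. If $y\in Y$, then $s\cdot y\le0$. Also $5A_i^{\top}y\in Y$, by the invariance of $K$ and the normalization. Hence $(A_iz+ts)\cdot y\le z\cdot A_i^{\top}y\le h_Y(z)/5$. If $K$ is finitely generated, $Y$ is a polytope, and we replace it by its vertices. ∎

**Theorem 1** *EQUILIBRIUM-ALLOCATION is undecidable, even with 3 equally likely types, zero costs, and fixed outcome sets. It remains undecidable if mixed-strategy equilibria are allowed to support the allocation.*

**Proof**: Given a system, we construct the following market. Let $e_1,\dots,e_d$ be the unit vectors.

- Seller 1 has outcomes $\emptyset$, $g$, $\sigma$ and $\pm e_1,\dots,\pm e_d$. For a lottery of hers, let $\gamma$ be the probability of $g$ and $t$ the probability of $\sigma$. Let $z$ be the expected vector, where $\emptyset,g,\sigma$ count as $0$. The attainable triples are those with $\gamma,t\ge0$ and $\gamma+t+\|z\|_1\le1$.
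- Seller 2 has outcomes $\emptyset$ and $\pm e_1,\dots,\pm e_d$. For a lottery of hers, let $y$ be the expected vector, where $\emptyset$ *counts as $f$*.
- Type 0 has value $\gamma+z\cdot y$.
- Type $i\in\{1,2\}$ has value $(A_iz+ts)\cdot y$.

These expressions are linear in each seller's lottery, so they define a valuation on pairs of outcomes. In the target allocation, type 0 takes $(g,1)$ from seller 1, and all other contracts taken are null.

Since the types are equally likely, we measure profit as a sum over types. The target gives seller 1 a profit of 1. For a menu $M_2$, write

$$h(z)=\max_{(y,p)\in M_2}(z\cdot y-p).$$

Prices are nonnegative, so $h(0)=0$. We claim that the target is supported if and only if the system is safe.

Assume first that the system is safe, and take $Y$ from Lemma 2. Identify each $y\in Y$ with the lottery that gives $\pm e_k$ probability $\max(\pm y_k,0)+(1-\|y\|_1)/(2d)$. This lottery has mean $y$ and depends continuously on $y$. Let

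$$M_1=\{(\emptyset,0),(g,1)\},\qquad M_2=\{(\emptyset,0)\}\cup\{(y,0):y\in Y\}.$$

By (2), $h=h_Y$. Both contracts in $M_1$ have $z=0$ and $t=0$. So no type can obtain positive utility, and the target is optimal. For the same reason, no type cares about seller 2's outcome, and she cannot earn anything by deviating.

Consider any menu of seller 1 and any optimal allocation. Let type $\theta$ take $(\gamma_\theta,t_\theta,z_\theta)$ from her at price $p_\theta$, and let $U$ be the utility of type 0. Type $i\in\{1,2\}$ has nonnegative utility, so

$$p_i\le h(A_iz_i+t_is)\le h(z_i)/5.$$

Type 0 could take the same contract, so $U\ge h(z_i)-p_i\ge4p_i$. Thus $p_1+p_2\le U$. Type 0's value never exceeds 1, so $p_0\le1-U$. Seller 1 therefore earns at most 1, and we have an equilibrium. It is finite if $Y$ is.

Conversely, assume that an equilibrium produces the target with probability 1. We allow the sellers to randomize independently over menus, and the buyer to randomize among optimal choices. Then $h$ is a random function. Let

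$$D=\{z:\ \|z\|_1\le1,\ \ h(z)\le0\text{ almost surely}\}.$$

We show that

$$z\in D,\ \ t\ge0,\ \ t+\|z\|_1\le1\quad\Longrightarrow\quad A_iz+ts\in D. \tag{3}$$

The vector $A_iz+ts$ has norm at most 1. So if (3) fails, there is a $p>0$ such that $h(A_iz+ts)>p$ with some probability $\rho>0$. Let $x$ be a lottery with parameters $(0,t,z)$. Choose $0<\varepsilon<\min(1,\rho p)$, and let seller 1 deviate to

$$\{(\emptyset,0),\ (g,1-\varepsilon),\ (x,p)\}. \tag{4}$$

Type 0 gets utility $\varepsilon$ from $g$, and almost surely gets negative utility from $x$. So he buys $g$. Type $i$ strictly prefers $x$ with probability at least $\rho$. No payment is negative, so seller 1 earns at least $1-\varepsilon+\rho p>1$. This contradiction proves (3).

Taking $z=0$ and $t=1$ in (3) gives $s\in D$. Taking $t=0$ then shows that $D$ contains the whole orbit. Seller 2's null contract guarantees that $h(z)\ge f\cdot z$, so the system is safe. The theorem now follows from Lemma 1(a). ∎

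## 4 Equilibrium existence

Menu games have equilibria in mixed strategies under mild conditions [7, 18]. Equilibria in pure strategies may fail to exist, and we now show that this failure cannot be detected.

**Definition 6 (EQUILIBRIUM-EXISTENCE)** *The input is a market. The question is whether it has an equilibrium. The* finite version *asks whether it has a finite equilibrium.*

The reduction must now rule out every equilibrium when the system is unsafe. We make seller 2's latent outcomes too costly to trade. We also add a captive customer for each seller, and one customer who compares offers, in the manner of Varian [25]. If seller 1 can sell anything to her captive customer, however small its value, the competition for the comparing customer has no pure equilibrium.

**Theorem 2** *EQUILIBRIUM-EXISTENCE is undecidable, even with 6 equally likely types and fixed outcome sets.*

**Proof**: Given a system, let seller 1 be as in Theorem 1, and write $q=f\cdot z$ for a lottery of hers. Note that $|q|\le1/5$.

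Seller 2 has outcomes $\emptyset$ and $g'$, which cost 0, and outcomes $\pm e_1,\dots,\pm e_d$, which cost 2. For a lottery of hers, let $r$ be the probability of $g'$, and let $\ell$ be the total probability of the costly outcomes. Let $y$ be the expected vector, where now $\emptyset$ and $g'$ *count as $0$*. The values are:

- type 0: $\gamma+z\cdot y$;
- type $i\in\{1,2\}$: $(A_iz+ts)\cdot y$;
- type 3: $q$;
- type 4: $r$;
- type 5: $r+(1-r)q$.

As before, profits are summed over types, and $h(z)=\max_{M_2}(z\cdot y-p)$. We claim that an equilibrium exists if and only if the system is safe.

Assume first that the system is safe. With $Y$ as before, let

$$M_1=\{(\emptyset,0),(g,1)\},\qquad M_2=\{(\emptyset,0),(g',1)\}\cup\{(y,0):y\in Y\}.$$

Again $h=h_Y$. Let type 0 buy $g$, let types 4 and 5 buy $g'$, and let all other contracts taken be null. Every type gets utility 0, which is optimal.

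Seller 2 earns 2. Against $M_1$, only types 4 and 5 care about her outcome, and each pays at most 1. So she cannot improve.

Seller 1 earns 1. Suppose she deviates, and use the notation of Theorem 1. Type 4 pays her nothing. Types 3 and 5 pay her at most $\max(f\cdot z_\theta,0)$; for type 5 this holds because $g'$ is priced at his full value. Together with (2), this gives $p_\theta\le h(z_\theta)/5$ for each $\theta\in\{1,2,3,5\}$. Hence $U\ge4p_\theta$ for each of these four types, and together they pay at most $U$. Since $p_0\le1-U$, she cannot improve either. This equilibrium is finite if $Y$ is.

Conversely, take any equilibrium. Let $\Pi_j$ be seller $j$'s profit, and let $u_\theta$ be type $\theta$'s utility. Then

$$u_3=\max_{M_1}(q-p)\in[0,1/5],\qquad u_4=\max_{M_2}(r-p).$$

*Step 1: seller 2's trades.* Put $w=1-u_3\ge4/5$. Before paying seller 2, type 5 obtains from a lottery of hers the utility

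$$W(r)=\max_{M_1}\big(r+(1-r)q-p\big).$$

This function is convex, with $W(0)=u_3$ and $W(1)=1$. If seller 2 offered only $g'$, at a price slightly below $w$, types 4 and 5 would both buy it. So $\Pi_2\ge2w$.

We now bound $\Pi_2$ from above. If one of the types 0, 1, 2 replaces his contract from seller 2 by the null contract, he loses at most $\ell$ in value. So he pays at most $\ell$, and the margin on him is at most $-\ell$. Type 3 pays her nothing.

Let type 5 take from her a contract with parameter $r$ and price $p$. Then $p\le W(r)-W(0)\le rw$. Type 4 could take this contract too, so $u_4\ge r-p$. He pays her at most $1-u_4$. Together these two types pay her at most

$$1-u_4+p\;\le\;1-r+2p\;\le\;1+r(2w-1)\;\le\;2w.$$

Since $\Pi_2\ge2w$, all of these bounds are tight. So types 0, 1, 2 receive $\ell=0$, type 5 receives $r=1$ at price $w$, and

$$u_4=1-w=u_3. \tag{5}$$

*Step 2: seller 1 earns exactly 1.* Types 1 and 2 receive $y=0$, and type 5 receives $r=1$. So their values, like that of type 4, do not depend on seller 1's outcome, and these four types pay her nothing. Type 0 pays her at most $1-u_0$. Let type 3 take from her the lottery $x^*$, with value $q^*$. Its price is $q^*-u_3$. Thus

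$$\Pi_1\le1-u_0+q^*-u_3. \tag{6}$$

She could sell $g$ alone at a price slightly below 1, so $\Pi_1\ge1$. In particular, $u_0\le q^*\le1/5$.

Suppose that $q^*>0$. For small $\varepsilon>0$, consider the deviation

$$\{(\emptyset,0),\ (g,\,1-u_0-2\varepsilon),\ (x^*,\,q^*-\varepsilon)\}.$$

The price of $x^*$ has fallen by at most $\varepsilon$, so type 0 gets at most $u_0+\varepsilon$ from it. He gets $u_0+2\varepsilon$ from $g$, and buys $g$. Type 3 buys $x^*$. The deviation thus earns at least $1-u_0+q^*-3\varepsilon$. It is not profitable for any $\varepsilon$, so (6) forces $u_3=0$. By (5), $u_4=0$ as well.

Now look at type 5 under the same deviation. If he takes $\emptyset$ or $g$ from seller 1, his utility is at most $u_4=0$. If he takes $x^*$ and seller 2's null contract, it is $\varepsilon$. So he also buys $x^*$, and the deviation earns at least $1-u_0+2q^*-4\varepsilon$. For small $\varepsilon$ this exceeds the bound (6), a contradiction. Hence $q^*\le0$, and $\Pi_1=1$.

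*Step 3: the system is safe.* Because $\Pi_1=1$, deviation (4) proves (3) exactly as before. So $h(z)\le0$ on the orbit. Suppose that some orbit vector $z$ has $f\cdot z>0$. Use (4) with parameters $(0,0,z)$, price $p=(f\cdot z)/2$, and $\varepsilon<p$. Type 0 buys $g$ and type 3 buys $x$, so seller 1 earns more than 1. This is impossible, so the system is safe. Lemma 1(a) completes the proof. ∎

## 5 Menus of bounded size

In this section we show that unbounded menu size is the only source of undecidability. This determines the exact complexity of both problems. Recall that $\Sigma^0_1$ is the class of recursively enumerable sets, and $\Pi^0_1$ the class of their complements. Profits in this section are expectations under the prior.

Let $V\ge1$ be an integer bounding all costs and the absolute values of all valuations. A contract priced above $2V$ is never chosen, so we may restrict prices to $[0,2V]$. Each seller's contracts then form a compact space under the distance $V\|x-x'\|_1+|p-p'|$. Utilities and margins are 1-Lipschitz in each contract.

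**Definition 7** *For a menu $M$ of seller $j$'s rival, $B_j(M)$ is the supremum of seller $j$'s profit over all of her menus and all allocations that are optimal at the resulting pair of menus.*

The next lemma uses a standard discounting argument; see [4], where it is credited to Nisan, and [13].

**Lemma 3** *(a) An allocation is supported by an equilibrium with menus $(M_1,M_2)$ if and only if it is optimal at these menus and gives each seller $j$ a profit of at least $B_j(M_{3-j})$.*

*(b) If menus $M$ and $M'$ are within Hausdorff distance $\delta\in(0,1)$, then $|B_j(M)-B_j(M')|\le(2V+2)\sqrt\delta$.*

**Proof**: Let $M$ and $M'$ be within distance $\delta\ge0$. Fix a menu of seller $j$ and an optimal allocation against $M$, with profit $\Pi$. Fix $\eta\in(0,1)$. Form a new menu from the null contract and the contracts in use, lowering the price of each contract $k$ by $\eta\, m(k)$, where $m(k)$ is its margin. The new prices still lie in $[0,2V]$.

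Let $U_\theta(k)$ be the best utility that type $\theta$ can get from $k$ together with a contract in $M$. His best utility from the discounted $k$ together with a contract in $M'$ is within $\delta$ of $U_\theta(k)+\eta\, m(k)$. Suppose that he originally chose $k$ and now chooses $k'$. Since $U_\theta(k')\le U_\theta(k)$, we get $m(k')\ge m(k)-2\delta/\eta$. So against $M'$, *every* optimal allocation gives the new menu a profit of at least

$$(1-\eta)(\Pi-2\delta/\eta)\;\ge\;\Pi-2V\eta-2\delta/\eta.$$

Taking $\eta=\sqrt\delta$ proves (b). Taking $M'=M$, $\delta=0$ and $\eta\to0$ shows that seller $j$ can approach $B_j(M)$ however the buyer breaks ties. This gives necessity in (a). Sufficiency is immediate from Definition 7. ∎

**Theorem 3** *EQUILIBRIUM-ALLOCATION and EQUILIBRIUM-EXISTENCE are $\Pi^0_1$-complete. Their finite versions are $\Sigma^0_1$-complete. Hardness holds under the restrictions of Theorems 1 and 2, respectively.*

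**Proof**: For an integer $n$ and a rational $\varepsilon\ge0$, let $S(n,\varepsilon)$ be the following statement.

> There are menus $M_1,M_2$ with at most $n$ contracts each, and an allocation optimal at them, that gives each seller $j$ a profit of at least $B_j(M_{3-j})-\varepsilon$.

For EQUILIBRIUM-ALLOCATION, the allocation must be the given one. In computing $B_j$, unused contracts can be discarded, so deviations with at most $|\Theta|+1$ contracts suffice. Hence $S(n,\varepsilon)$ is a first-order sentence over the real field, and its truth is decidable by Tarski's theorem [24].

For each integer $k\ge2$, compute an upper bound on the size of a $k^{-2}$-separated set of contracts. Add $|\Theta|+1$, and call the result $n_k$. We claim that an instance of the unrestricted problem is positive if and only if $S(n_k,(2V+2)/k)$ holds for all $k\ge2$.

Given an equilibrium, replace each menu by a maximal $k^{-2}$-separated subset, together with the null contract and the contracts in use. The allocation remains optimal, and Lemma 3 gives the statement.

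Conversely, take a witness for each $k$. The nonempty compact subsets of a compact metric space form a compact space under Hausdorff distance. So the menus and allocations converge along a subsequence. The limit allocation is optimal at the limit menus, by continuity of utilities. By Lemma 3(b), it meets the profit condition of Lemma 3(a). This proves the claim, and places both problems in $\Pi^0_1$.

The instances that Theorems 1 and 2 construct from a program $P$ are positive exactly when $P$ does not accept. So both problems are $\Pi^0_1$-hard.

An instance of a finite version is positive if and only if $S(n,0)$ holds for some $n$. So the finite versions are in $\Sigma^0_1$.

For hardness, fix either construction, and let $F$ be the set of programs whose instance is positive for the finite version. Then $F$ is recursively enumerable. It contains no accepting program. By Lemmas 1(b) and 2, it contains every rejecting program.

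Given a program $Q$, use Kleene's recursion theorem to construct a program $P$ that runs $Q$ and an enumeration of $F$ in parallel. If $Q$ halts first, $P$ rejects. If $P$ itself is enumerated first, $P$ accepts. The second event cannot occur, since $F$ contains no accepting program. So if $Q$ halts, then $P$ rejects and $P\in F$. If $Q$ does not halt, then $P\in F$ would cause the second event, so $P\notin F$. This reduces the halting problem to the finite version. ∎

The proof also yields two positive results. First, for any $\varepsilon>0$, one can either find menus and an optimal allocation from which no seller can gain more than $\varepsilon$, or certify that no exact equilibrium exists. Second, if lotteries are forbidden, only the lowest price for each outcome matters. Menus then need at most $|O_j|$ contracts, and both problems are decidable.

## 6 No effective revelation principle

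Although one message per type is not enough, one might hope that some larger message space, computed from the market, would always do. Theorem 3 rules this out. It also rules out a principle based on *semialgebraic* menus, that is, menus described by finitely many polynomial inequalities.

**Corollary 1** *In markets with 3 types and fixed outcome sets:*

*(a) For every computable function $b$ of the market and the allocation, some allocation is supported by a finite equilibrium, but by none whose menus both have at most $b$ contracts.*

*(b) Some allocation is supported by an equilibrium, but by none whose menus are both semialgebraic.*

**Proof**: If (a) failed, evaluating $S(b,0)$ would decide the finite version of EQUILIBRIUM-ALLOCATION.

For (b), enumerate all pairs of semialgebraic descriptions, leaving their real coefficients unspecified. For each pair, consider the statement that some coefficients define menus satisfying the condition of Lemma 3(a). This is a first-order sentence over the reals. So the instances supported by semialgebraic menus are recursively enumerable. The set of all positive instances is $\Pi^0_1$-complete, and hence is not. ∎

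The need for infinite menus can also be seen in a small example. In the market of Theorem 1, set $A_2=0$ and drop type 2; the proof is unaffected. Let $d=3$ and, up to positive scaling,

$$A_1=\begin{pmatrix}3/5&-4/5&0\\4/5&3/5&0\\0&0&1\end{pmatrix},\qquad s=(1,0,1),\qquad f=(1,0,-1).$$

The matrix $A_1$ rotates by an angle $\varphi$ that is an irrational multiple of $\pi$. The number $f\cdot A_1^ks$ is a positive multiple of $\cos k\varphi-1\le0$, so the target allocation is supported.

Suppose it were supported with $M_2$ finite. Let $K$ be the polyhedral cone of all $z$ such that $z\cdot y\le0$ for every zero-priced $y$ in $M_2$. There are only finitely many positive prices, so $z\in K$ if and only if $h(\varepsilon z)\le0$ for all small $\varepsilon>0$. By (3), $s\in K$ and $A_1K\subseteq K$. The null contract gives $f\cdot z\le0$ on $K$.

The multiples of $\varphi$ are dense in the circle, so $K$ contains the cone $\{z: z_3\ge\sqrt{z_1^2+z_2^2}\}$. It is also contained in that cone, because $f\cdot A_1^kz\le0$ for all $z\in K$ and all $k$. But a circular cone is not polyhedral. So in this two-type market, seller 2 must offer infinitely many contracts to support an allocation in which she sells nothing.

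## 7 Related research

Common agency was introduced by Bernheim and Whinston [5]. McAfee [16] pointed out the regress that arises when mechanisms ask about other mechanisms. Epstein and Peters [8] resolved it with a universal message space, which is infinite. The menu theorem is due to Peters [23] and Martimort and Stole [14], and Han and Xiong [11] study it under weaker forms of commitment. Our results are consistent with these theorems. They show that the search over menus which remains cannot be made effective.

Other work characterizes equilibria under additional structure, such as separable preferences [1] or Markovian behavior by the agent [21]. Recent contributions include [9, 15], and [3] studies two sellers who offer lotteries to a unit-demand buyer. Latent contracts play a central role in nonexclusive markets [2].

The undecidability of threshold questions for matrix products comes from the theory of probabilistic automata [6, 22], as do the squaring and block constructions in Lemma 1. Fijalkow et al. [10] used a bound on the length of partial matches to build invariants that are finite unions of polyhedra. Monniaux [17] proves undecidability for convex polyhedral invariants of linear programs with guards. For us this material is a tool. Our contribution is the equivalence between safety and equilibrium in Theorems 1 and 2, and the classification that follows from it.

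## 8 Conclusions and future research

With one seller, the implementable allocations of a finite market are described by finitely many linear inequalities. We showed that with two sellers, the equilibrium allocations have no effective description. Recognizing them is $\Pi^0_1$-complete with three types, and deciding whether a pure-strategy equilibrium exists is $\Pi^0_1$-complete with six. Requiring finite menus makes both problems $\Sigma^0_1$-complete. In particular, no revelation principle for common agency can have computably bounded message spaces.

We do not settle EQUILIBRIUM-ALLOCATION for two types. The one-matrix construction of Section 6 shows that it is at least as hard as deciding whether a rational linear recurrence sequence is always nonnegative. To our knowledge, the decidability of that problem is open [20].

Our valuations are also unrestricted: one seller's outcome can raise or lower the value of the other's, and we do not assume free disposal. It would be useful to know whether the problems become decidable when the sellers' goods are substitutes, or under a single-crossing condition. Finally, approximate equilibria can be found by exhaustive search, but we do not know their complexity.
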